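\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {\topsep}{-1.5ex}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
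\newcommand{\cu}{{\mathcal U}}
\newcommand{\mG}{{\mathsf G}}
\newcommand{\mM}{{\mathsf M}}
\newcommand{\mN}{{\mathsf N}}
\newcommand{\mQ}{{\mathsf Q}}
\newcommand{\mR}{{\mathsf R}}
\newcommand{\mS}{{\mathsf S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Mult}{{\mathbf{Mult}}}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Closed $\infty$-categories vs. closed $\infty$-multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the higher coherence laws of an internal Hom-functor. There is one in each dimension, shaped like an associahedron, and the unit contributes none. We prove that the resulting closed $\infty$-categories, with their functors and transformations, are equivalent to closed $\infty$-multicategories with a unit. This gives a finite axiomatization in every finite dimension, and a construction of monoidal and symmetric monoidal $\infty$-categories from their internal Homs.
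\end{abstract}

\section{Introduction}

A closed category in the sense of Eilenberg and Kelly \cite{EK} has function objects but need not have a tensor product. In the form used in \cite{La,Ma}, it is a category $\cc$ with a functor $[-,-]:\cc^\op\times\cc\to\cc$, an object $\one$, a natural isomorphism $i_X:X\to[\one,X]$, and dinatural transformations $j_X:\one\to[X,X]$ and $L^X_{YZ}:[Y,Z]\to[[X,Y],[X,Z]]$, such that:
\begin{itemize}\setlength{\itemindent}{1.5em}
\item[CC1.] $L^X_{YY}\circ j_Y=j_{[X,Y]}$;
\item[CC2.] $[j_X,1]\circ L^X_{XY}=i_{[X,Y]}$;
\item[CC3.] $[L^X_{YU},1]\circ L^{[X,Y]}_{[X,U],[X,V]}\circ L^X_{UV}=[1,L^X_{YV}]\circ L^Y_{UV}$;
\item[CC4.] $[i_Y,1]\circ L^\one_{YZ}=[1,i_Z]$;
\item[CC5.] the map $\gamma:\cc(X,Y)\to\cc(\one,[X,Y])$, $f\mapsto[1,f]\circ j_X$, is invertible.
\end{itemize}

Manzyuk \cite{Ma} explained what these axioms mean. They say exactly that the morphisms
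\begin{equation}\label{eq-curried}
Y_n\to[Y_{n-1},\dots[Y_1,Z]\dots]
\end{equation}
behave like functions $Y_1,\dots,Y_n\to Z$ of several variables: closed categories are 2-equivalent to closed multicategories with a unit object. His motivating example was that of $A_\infty$-categories \cite{BLM}, where functor categories are explicit and a tensor product is not.

Examples of this kind naturally form higher categories. There each axiom has to be replaced by a homotopy, and the homotopies need laws of their own. For multicategories these laws are supplied by the theory of $\infty$-operads. For closed categories they have, to our knowledge, not been found. The pseudo-closed 2-categories of Hyland and Power \cite{HP} weaken the unit but keep CC3 strict. Bourke \cite{Bo} derives closed structures on model categories, and obtains closed homotopy categories and, in 2-dimensional examples, monoidal bicategories. Bourke and Lack \cite{BL} extend Manzyuk's theorem to Street's skew closed categories \cite{Str}, staying within ordinary categories. In $\infty$-category theory internal Homs are usually obtained from a tensor product that is already given \cite{GH,Hau2,HA}.

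We show that the missing laws are Stasheff's \cite{Sta}. Read as in \eqref{eq-curried}, the transformation $L$ is a composition $m_2:[X,Y],[Y,Z]\to[X,Z]$, and a homotopy filling CC3 is an associator $m_3$ for it. In general we ask for a dinatural family of operations
\[
m_n:[X_0,X_1],\dots,[X_{n-1},X_n]\to[X_0,X_n],\qquad n\ge2,
\]
parametrized by the associahedron $K_n$ and given on its facets by the composites $m_p\circ_k m_q$. No multicategory is given in which to form these composites. The point is that $m_2,\dots,m_{n-1}$ themselves define coherent substitution for morphisms \eqref{eq-curried} with at most $n$ inputs, which is just what is needed to write down the boundary of $m_n$. A \emph{closed $\infty$-category} is an $\infty$-category with a functor $[-,-]$ and such cells $m_n$, for which there exist $\one$, $i$, $j$ satisfying CC1, CC2, CC4 up to unspecified homotopy and CC5 for mapping spaces; see Definition~\ref{def-closed}.

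Our main result, Theorem~\ref{thm-main}, says that closed $\infty$-categories are equivalent to closed $\infty$-multicategories with a unit, and that the same holds for functors and transformations. If the mapping spaces are $(d-1)$-truncated, only $d$ cells and one equation survive (Corollary~\ref{cor-finite}). The case $d=1$ is Manzyuk's theorem. In general no finite number of cells is enough (Example~\ref{ex-sphere}). We also obtain the $\infty$-categorical form of the theorem of Eilenberg and Kelly that builds a monoidal structure from a closed one (Corollary~\ref{cor-monoidal}), and we show that the cells descend to localizations (Corollary~\ref{cor-loc}).

The proof has two parts. First we build a multicategory one arity at a time. Such towers are familiar for operads \cite{GW,Heu} and for $A_\infty$-algebras \cite[Section~4.1.6]{HA}. The difficulty here is that associativity in a closed category is not invertible \cite{DL,Str}, so the associahedron carries a diagram that is far from constant. We compute its colimit by sweeping the polytope in the direction of the Tamari order, and find that a single cell remains. Second, we prove that a unit, together with all morphisms without inputs, can be restored uniquely (Theorem~\ref{thm-units}). This extends to multicategories and lax functors Lurie's theorem on quasi-units \cite[Section~5.4.3]{HA}, which we use in the proof. Other extensions of that theorem are in \cite{Har,Hau1}, and the view of a unit as a cancellable idempotent goes back to Saavedra; see \cite{Ko}.

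The last section treats symmetries. In their presence associativity is automatically invertible, as Day and Laplaza \cite{DL} observed for ordinary categories. The first part of the argument then becomes formal, although the coherence data are larger.

\begin{notation}
The $\infty$-category of spaces is $\cs$. Limits, colimits, ends and coends are $\infty$-categorical. A \emph{dinatural transformation} is a point of an end of mapping spaces. A \emph{filler} of a map $\partial K\to D$ is an extension of it to $K$. The letters $\Gamma,\Delta$ stand for finite sequences of objects, and $g\circ_k f$ is the result of substituting $f$ into the $k$-th input of $g$. Categories are small relative to some universe.
\end{notation}

\section{Closed $\infty$-multicategories}

By an \emph{$\infty$-multicategory} we mean a coloured non-symmetric $\infty$-operad. These form an $\infty$-category $\Mult$, the localization of the category of simplicially enriched multicategories at the Dwyer--Kan equivalences. The latter belong to a model structure whose cofibrations are generated by adjoining an object and by attaching a simplex along its boundary to a space of morphisms. All this follows from the symmetric case \cite{Ba,CHH,CM} by slicing over the associative operad.

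\begin{definition}\label{def-closed-multi}
An $\infty$-multicategory $\mM$ is \emph{closed} if for all $X,Z$ there is a morphism $\ev:X,[X,Z]\to Z$ such that
\begin{equation}\label{eq-closed}
\mM(\Gamma;[X,Z])\to\mM(X,\Gamma;Z),\qquad f\mapsto\ev\circ_2f,
\end{equation}
is an equivalence for every $\Gamma$. We call $f$ the \emph{transpose} of $\ev\circ_2f$. A \emph{unit} of an arbitrary $\mM$ is a morphism $u:()\to\one$ whose substitution gives equivalences $\mM(\Gamma,\one,\Delta;Z)\to\mM(\Gamma,\Delta;Z)$ for all $\Gamma,\Delta,Z$.
\end{definition}

Being closed and having a unit are treated as properties. If $\mM$ is closed, transposition shows that $u$ is a unit if and only if all the morphisms $\ev\circ_1u:[\one,X]\to X$ are equivalences. This is the condition used in \cite{Ma}.

Call $\mM$ \emph{positive} if it has no morphisms without inputs, and write $\mM^+$ for the result of discarding such morphisms. For positive $\mM$, let $\tau_n\mM$ be obtained by replacing every space of morphisms with more than $n$ inputs by a point. The functor $\tau_n$ is a reflection of the $\infty$-category $\Mult^+$ of positive $\infty$-multicategories onto a full subcategory $\Mult_n$, and $\Mult_1$ is the $\infty$-category of $\infty$-categories. Limits are computed on spaces of objects and morphisms, so $\Mult^+\simeq\lim_n\Mult_n$. An object of $\Mult^+$ is called closed if \eqref{eq-closed} is an equivalence for nonempty $\Gamma$. For an object of $\Mult_n$, $n\ge2$, we require this only when $\Gamma$ has length between $1$ and $n-1$.

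Let $\cc$ be the underlying $\infty$-category of $\mM\in\Mult^+$. The morphisms with $n$ inputs form an object $\mM_n$ of
\[
\cp_n(\cc)=\Fun((\cc^\op)^n\times\cc,\cs).
\]
The nonempty faces of the associahedron $K_n$, $n\ge2$, correspond to the planar rooted trees with $n$ leaves in which every vertex has at least two inputs. Passing to a larger face contracts edges. For such a tree $T$, let $\mM_T\in\cp_n(\cc)$ be the coend, over the objects labelling the inner edges, of the product of the spaces of morphisms at the vertices. Composition makes $T\mapsto\mM_T$ a diagram on the poset of faces, naturally in $\mM$. Put
\[
\partial_n\mM=\colim_{T\subset\partial K_n}\mM_T .
\]
This depends only on $\tau_{n-1}\mM$, and composition gives a map $\partial_n\mM\to\mM_n$. Note that $\partial_2\mM=\varnothing$.

\begin{proposition}\label{prop-arity}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Let $\mM\in\Mult_{n-1}$ have underlying $\infty$-category $\cc$. Then $\mN\mapsto(\partial_n\mM\to\mN_n)$ is an equivalence from the fibre of $\tau_{n-1}:\Mult_n\to\Mult_{n-1}$ over $\mM$ to $\cp_n(\cc)_{\partial_n\mM/}$.
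\item[(b)] Let $\mM,\mN\in\Mult_n$. The space of extensions of $F:\tau_{n-1}\mM\to\tau_{n-1}\mN$ to a multifunctor $\mM\to\mN$ is the space of maps $\mM_n\to F^*\mN_n$ under $\partial_n\mM$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By the small object argument there is a simplicial multicategory $\mS$ with $\tau_{n-1}\mS\simeq\mM$, obtained from a set of objects by attaching simplices in arities $1,\dots,n-1$. In each simplicial degree $\mS$ is free, and degeneracies take generators to generators. Thus a simplex of $\mS_k$ is uniquely a planar tree of generators. For $k\ge2$, the trees with no unary vertex adjacent to a leaf or to the root generate $\mS_k$ freely as a functor on $(\mS_1^\op)^k\times\mS_1$, and they are stable under degeneracies. Hence $\mS_k$ is projectively cofibrant, and ordinary coends compute $\mS_T$.

Erasing the unary vertices of a tree of generators gives its \emph{shape}, a face of $K_n$. By freeness, $\mS_T$ is the subobject of $\mS_n$ formed by the simplices whose shape is contained in $T$. In particular $\mS_T\cap\mS_{T'}=\mS_{T\cap T'}$, which is empty for disjoint faces. So the diagram $T\mapsto\mS_T$ is Reedy cofibrant, and $\partial_n\mS$ is the union of the $\mS_T$ over the proper faces. No generator has $n$ inputs, whence $\partial_n\mM\simeq\mS_n$.

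For positive $\mN$ we have $\Map(\mS,\mN)\simeq\Map(\mS,\tau_{n-1}\mN)\simeq\Map(\mM,\tau_{n-1}\mN)$, the first equivalence by induction over the cells of $\mS$. The fibre in (a) is therefore the full subcategory of $\Mult_{\mS/}$ on those $\mN\in\Mult_n$ for which $\tau_{n-1}\mS\to\tau_{n-1}\mN$ is an equivalence.

Since $\mS$ is cofibrant, $\Mult_{\mS/}$ is the localization of the category $\mathcal B$ of simplicial multicategories under $\mS$ \cite[Section~7.6]{Ci}. Let $\mathcal B'\subset\mathcal B$ consist of those $\mN$ that agree with $\mS$ on objects and in arities less than $n$. Let $\mathcal B''\subset\mathcal B'$ consist of those with $\mN=\tau_n\mN$. The first inclusion has a right adjoint: restrict $\mN$ to the objects of $\mS$ and replace $\mN_k$ by $\mS_k$ for $k<n$. The second has the left adjoint $\tau_n$. All four functors preserve weak equivalences, so the adjunctions pass to localizations. Thus the localization of $\mathcal B''$ embeds fully in $\Mult_{\mS/}$, and its essential image is the fibre just described. Finally, an object of $\mathcal B''$ is the same as a simplicial functor $\mN_n$ with a map $\mS_n\to\mN_n$, so this localization is $\cp_n(\cc)_{\mS_n/}$.

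(b) An extension of $F$ is a morphism from $\mM$ to $\tau_{n-1}\mM\times_{\tau_{n-1}\mN}\mN$ in the fibre over $\tau_{n-1}\mM$. The part of arity $n$ of this pullback is $F^*\mN_n$, and (a) applies.
\end{proof}

\section{Diagrams on associahedra}\label{sec-polytope}

The associahedron $K_n$ is a simple polytope of dimension $n-2$. In the realization of \cite{Lo} it carries a linear function, the \emph{height}, that increases along every edge from $(ab)c$ to $a(bc)$. Each face $G$ has a unique lowest vertex and a unique highest vertex $\Top(G)$, and every vertex of $G$ lies on an increasing path between them. The tree $\Top(G)$ is obtained by bracketing every vertex of the tree $G$ to the right. As $G$ is simple, the increasing edges of $G$ that start at a vertex $v$ span a face $G^v$. It is the largest face of $G$ with lowest vertex $v$.

We write $s$ for the lowest vertex $(\cdots(x_1x_2)\cdots)x_n$ of $K_n$. For $n\ge3$, we write $\Phi\cong K_{n-1}$ for the facet $x_1(x_2\cdots x_n)$. It does not contain $s$, and no increasing edge leaves it.

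Let $P$ be a diagram in a cocomplete $\infty$-category, indexed by the faces of a subcomplex of $K_n$. For a smaller subcomplex $B$, write $P(B)$ for the colimit over the faces of $B$. Then $P(G)=P_G$ for a face $G$, and $P(B\cup B')$ is the pushout of $P(B)$ and $P(B')$ along $P(B\cap B')$. We say that $P$ is \emph{directed at $G$} if $P_{\Top(G)}\to P_G$ is an equivalence.

\begin{example}\label{ex-directed}
Let $\mM\in\Mult_n$ be closed. The Yoneda lemma gives
\begin{equation}\label{eq-Phi}
\mM_\Phi(X,\Gamma;Z)\simeq\int^Y\mM(\Gamma;Y)\times\cc(Y,[X,Z])\simeq\mM(\Gamma;[X,Z]).
\end{equation}
So closedness says that $\mM_\Phi\to\mM_k$ is an equivalence for $\Phi\subset K_k$ and $3\le k\le n$. Applying this repeatedly at each vertex, we see that $T\mapsto\mM_T$ is directed at every tree whose vertices have at most $n$ inputs.
\end{example}

Call a set $U$ of vertices of a face $G$ \emph{upper} if no increasing edge of $G$ leaves it. Let $G_U$ be the subcomplex of faces of $G$ with all vertices in $U$.

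\begin{lemma}\label{lem-sweep}
Let $\varnothing\ne U_0\subset U$ be upper sets of vertices of $G$, and let $P$ be a diagram on $G_U$. Suppose that $P$ is directed at every face of $G_U$ that is not in $G_{U_0}$, and at all faces of these. Then $P(G_{U_0})\to P(G_U)$ is an equivalence.
\end{lemma}

\begin{proof}
We use induction on $\dim G$, and may assume $U_0\ne U$. Suppose first that $U$ omits a vertex of $G$, and hence omits the lowest one. Choose $v\in U\setminus U_0$ of least height. No increasing path leads to $v$ from another vertex of $U$. Hence $U'=U\setminus\{v\}$ is upper, and $v$ is the lowest vertex of every face of $G_U$ containing it. Therefore $G_U=G_{U'}\cup G^v$, and $G_{U'}\cap G^v$ consists of the faces of $G^v$ that avoid $v$.

The face $G^v$ is proper, and it has positive dimension because $\Top(G)\in U_0$. By induction $P(G_{U'}\cap G^v)\to P(G^v)$ is an equivalence, and so is its pushout $P(G_{U'})\to P(G_U)$. Repeating the step removes all of $U\setminus U_0$.

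If $U$ contains all vertices, then $P$ is directed everywhere. The first case shows that $P_{\Top(G)}\to P(G_{U_0})$ is an equivalence. So is $P_{\Top(G)}\to P_G$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop-pushouts}
Let $P\to P'$ be a map of diagrams that is an equivalence at $s$. Consider the squares
\[
\xymatrix{P(\partial K_n)\ar[r]\ar[d]&P_{K_n}\ar[d]\\P'(\partial K_n)\ar[r]&P'_{K_n}}
\qquad\qquad
\xymatrix{P_\Phi\ar[r]\ar[d]&P(\partial K_n)\ar[d]\\P'_\Phi\ar[r]&P'(\partial K_n).}
\]
\begin{itemize}
\item[(a)] If the diagrams are defined on $K_n$ and directed everywhere, the left square is a pushout.
\item[(b)] If $n\ge3$ and the diagrams are defined on $\partial K_n$ and directed at all faces other than $\Phi$, the right square is a pushout.
\end{itemize}
\end{proposition}

\begin{proof}
For a subcomplex $B$ of the domain of the diagrams, let $B^\circ$ consist of its faces that avoid $s$. Call $B$ \emph{good} if $P'(B)$ is the pushout of $P'(B^\circ)$ and $P(B)$ along $P(B^\circ)$. A subcomplex avoiding $s$ is good, and $\{s\}$ is good by assumption. If a face $G\ne\{s\}$ contains $s$, then both diagrams are directed at all faces of $G$. By Lemma~\ref{lem-sweep} the maps $P(G^\circ)\to P(G)$ and $P'(G^\circ)\to P'(G)$ are equivalences, so $G$ is good.

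If $B$, $B'$ and $B\cap B'$ are good, so is $B\cup B'$. A subcomplex with several maximal faces is a union of two smaller ones. By induction on the number of faces, every subcomplex is good.

Since $K_n^\circ=(\partial K_n)^\circ$, part (a) follows by cancellation of pushouts. For (b), apply Lemma~\ref{lem-sweep} with $U$ the set of vertices other than $s$ and $U_0$ the set of vertices of $\Phi$. It shows that $\Phi\subset(\partial K_n)^\circ$ induces an equivalence for both diagrams.
\end{proof}

\section{Closed $\infty$-categories}

Fix an $\infty$-category $\cc$. To keep track of dinaturality we use a positive $\infty$-multicategory $\mQ$, a variant of those in Hinich's approach to enrichment \cite{Hi}. Its underlying $\infty$-category is $\cc\sqcup(\cc^\op\times\cc)$, and its spaces of morphisms are
\begin{align*}
\mQ((X_1,Y_1),\dots,(X_k,Y_k);(X,Y))&=\cc(X,X_1)\times\cc(Y_1,X_2)\times\dots\times\cc(Y_k,Y),\\
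\mQ(X,(X_1,Y_1),\dots,(X_k,Y_k);Y)&=\cc(X,X_1)\times\cc(Y_1,X_2)\times\dots\times\cc(Y_k,Y),
\end{align*}
all others being empty. Composition comes from that of $\cc$; for a simplicial model of $\cc$ this is a simplicial multicategory. Write $\mQ_n=A_n\sqcup B_n$, where $A_n$ is given by the first line and $B_n$ by the second. By the Yoneda lemma every map $\mQ_T\to\mQ_n$ is an equivalence. Hence $\partial_n\mQ\simeq\partial K_n\times\mQ_n$.

Using Proposition~\ref{prop-arity}, let $\mR^n\in\Mult_n$ be the extension of $\tau_{n-1}\mQ$ whose part of arity $n$ is $(\partial K_n\times A_n)\sqcup B_n$. There are multifunctors $\mR^n\to\tau_n\mQ=\tau_n\mR^{n+1}$.

Let $\mM\in\Mult_n$ be closed, with underlying $\infty$-category $\cc$. The identity of $\cc$, the functor $[-,-]$ and the evaluations define a multifunctor $\mR^2\to\tau_2\mM$.

\begin{definition}
A \emph{self-enrichment} of $\mM$ is an extension of this multifunctor to $\rho:\mR^n\to\mM$.
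\end{definition}

For $2\le k\le n$ put
\begin{align*}
D_k=\Map(A_k,\rho^*\mM_k)&\simeq\int_{X_0,\dots,X_k}\mM([X_0,X_1],\dots,[X_{k-1},X_k];[X_0,X_k])\\
&\simeq\int_{X_0,\dots,X_k}\cc\bigl([X_{k-1},X_k],\bigl[[X_{k-2},X_{k-1}],\dots\bigl[[X_0,X_1],[X_0,X_k]\bigr]\dots\bigr]\bigr).
\end{align*}
This space of dinatural transformations depends only on $\cc$ and $[-,-]$. By Proposition~\ref{prop-arity}(b), the restriction of $\rho$ to pairs amounts to maps $m_k:K_k\to D_k$ for $2\le k<n$, each filling the boundary defined by the previous ones. In arity $n$ it gives only a boundary
\[
\partial m_n:\partial K_n\to D_n .
\]
Consider the facet $K_p\times K_q$ whose tree has a vertex with $q$ inputs grafted onto the $k$-th input of a vertex with $p$ inputs. Since $\rho$ preserves composition, $\partial m_n$ is given there by $m_p\circ_k m_q$. Extensions of $\rho$ to $\tau_n\mQ$ are the same as fillers of $\partial m_n$.

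\begin{proposition}\label{prop-step}
Let $\mM\in\Mult_n$ be closed, with a self-enrichment $\rho$. Consider the space of pairs $(\mN,\rho')$, where $\mN\in\Mult_{n+1}$ is a closed extension of $\mM$ and $\rho'$ is a self-enrichment of $\mN$ extending $\rho$. Both forgetful maps
\[
\{\text{closed extensions }\mN\text{ of }\mM\}\longleftarrow\{(\mN,\rho')\}\longrightarrow\{\text{fillers of }\partial m_n\}
\]
are equivalences.
\end{proposition}

\begin{proof}
We work on the part of $(\mQ_1^\op)^{n+1}\times\mQ_1$ that carries $B_{n+1}$, where the first input and the output lie in $\cc$ and the other inputs are pairs. Let $\rho_!$ denote left Kan extension from it to $(\cc^\op)^{n+1}\times\cc$, and put $\Lambda=\rho_!B_{n+1}$. For $T\subset\partial K_{n+1}$, let $B_T$ be the restriction of $\mR^n_T$ to this part. Composition in $\mQ$ gives compatible maps $B_T\to B_{n+1}$.

The vertices of $T$ on the path from the first leaf to the root contribute factors of type $B$, and the other vertices contribute factors of type $A$. Only in $\Phi$ does a vertex of the second kind have $n$ inputs. So $B_T\to B_{n+1}$ is an equivalence for $T\ne\Phi$, while for $T=\Phi$ it is the projection $\partial K_n\times B_{n+1}\to B_{n+1}$. By the definition of $\mR^n$, the object $B_\Phi$ is the colimit of the $B_T$ over $\partial\Phi$. Deleting the open facet $\Phi$ from $\partial K_{n+1}$ therefore does not change the colimit of the $B_T$. What remains is a disc, so this colimit is $B_{n+1}$.

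The multifunctor $\rho$ gives a map of diagrams $\rho_!B_T\to\mM_T$. The Kan extension of $B_2$ is
\[
(X,Y;Z)\mapsto\int^{X_1,Y_1}\cc(X,X_1)\times\cc(Y,[X_1,Y_1])\times\cc(Y_1,Z)\simeq\cc(Y,[X,Z]),
\]
and evaluation identifies it with $\mM_2$. In the tree $s$ every vertex contributes $B_2$, and every inner edge is labelled by an object of $\cc$, where $\rho$ is the identity. Hence $\rho_!B_s\to\mM_s$ is an equivalence. By Example~\ref{ex-directed} and Proposition~\ref{prop-pushouts}(b) we get a pushout
\begin{equation}\label{eq-cell}
\vcenter{\xymatrix{\partial K_n\times\Lambda\ar[r]\ar[d]&\Lambda\ar[d]\\ \mM_\Phi\ar[r]&\partial_{n+1}\mM.}}
\end{equation}
By \eqref{eq-Phi},
\[
\Map(\Lambda,\mM_\Phi)\simeq\int_{X_0,\dots,X_n}\mM_\Phi(X_0,[X_0,X_1],\dots,[X_{n-1},X_n];X_n)\simeq D_n .
\]
The left map in \eqref{eq-cell} is obtained by grafting $\partial m_n$ onto the second input of $\ev$, so it corresponds to $\partial m_n$ under this equivalence.

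By Proposition~\ref{prop-arity}(a), a closed extension of $\mM$ is a map $\partial_{n+1}\mM\to\mN_{n+1}$ whose restriction to $\mM_\Phi$ is an equivalence. Equivalently, it is a retraction of the bottom map in \eqref{eq-cell}. The pushout thus gives an equivalence $\mN\mapsto c_\mN$ from closed extensions to fillers of $\partial m_n$.

Now fix $\mN$, and identify $\mN_{n+1}$ with $\mM_\Phi$. To give $\rho'$ we first extend $\rho$ to $\tau_n\mQ$, which means choosing a filler $m$ of $\partial m_n$. In arity $n+1$ there is nothing to choose on the part of type $A$. On the part of type $B$ we must extend a map along $\partial K_{n+1}\times B_{n+1}\to B_{n+1}$, that is, fill a map $\partial K_{n+1}\to D_n$. This map is $m$ on the disc $\Phi$ and $c_\mN$ on the complementary disc. A filler is a homotopy from $c_\mN$ to $m$ relative to $\partial K_n$. So the space of pairs $(\mN,\rho')$ is the space of triples consisting of $\mN$, $m$ and a path from $c_\mN$ to $m$. Both of its projections are equivalences.
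\end{proof}

In particular, a filler $m_n$ determines an extension of $\mM$ with a self-enrichment. Explicitly, its morphisms with $n+1$ inputs are the morphisms \eqref{eq-curried}, and its composition is the map out of \eqref{eq-cell} that is the identity on $\mM_\Phi$ and $m_n$ on $\Lambda$.

\begin{definition}\label{def-closed}
A \emph{semi-closed structure} on $\cc$ consists of a functor $[-,-]:\cc^\op\times\cc\to\cc$ and maps $m_n:K_n\to D_n$, $n\ge2$, specified by the following recursion. Start with the object of $\Mult_2$ given by $\mM(X,Y;Z)=\cc(Y,[X,Z])$. Once $m_2,\dots,m_{n-1}$ have produced a closed object of $\Mult_n$ with a self-enrichment, $m_n$ is to be a filler of $\partial m_n$, and it produces the next object as above. The space of semi-closed structures is the limit of the resulting tower of spaces.

The structure is \emph{closed}, and $\cc$ is a \emph{closed $\infty$-category}, if there exist an object $\one$, a natural equivalence $i:\Id\to[\one,-]$ and a dinatural transformation $j_X:\one\to[X,X]$ satisfying the \emph{unit axioms}:
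\begin{itemize}
\item CC1, CC2 and CC4 hold in the homotopy category of $\cc$, with $L=m_2$;
\item the maps $\gamma$ of CC5 are equivalences of spaces.
\end{itemize}
Closed structures form a union of components of the space of semi-closed ones.
\end{definition}

\begin{example}\label{ex-low}
As $K_2$ is a point, $m_2$ is just a dinatural transformation $L$. In the extension it defines, $\ev\circ_1\ev\simeq\ev\circ_2m_2$. Hence, if $f:W,Y\to X$ and $g:X,\Delta\to V$ have transposes $\hat f$ and $\hat g$, with $\Delta$ nonempty, then the double transpose of $g\circ_1f$ is
\begin{equation}\label{eq-subst}
\Delta\xrightarrow{\hat g}[X,V]\xrightarrow{L^W_{XV}}[[W,X],[W,V]]\xrightarrow{[\hat f,1]}[Y,[W,V]],
\end{equation}
naturally in $g$. Substitution into the last input uses only the functoriality of $[-,-]$. It follows that the ends $m_2\circ_1m_2$ and $m_2\circ_2m_2$ of $m_3$ are the two sides of CC3. The cell $m_4$ fills a pentagon of such homotopies.
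\end{example}

We turn to functors.

\begin{proposition}\label{prop-functor-step}
Let $\mM\in\Mult_n$ be closed, with a self-enrichment $\rho$, and let $\mN\in\Mult_n$ be arbitrary. The extensions of $F:\tau_{n-1}\mM\to\tau_{n-1}\mN$ to $\mM\to\mN$ are equivalent to the fillers $F_n$ of the map
\[
\partial F_n:\partial K_n\to\int_{X_1,\dots,X_n}\mN(FX_1,F[X_1,X_2],\dots,F[X_{n-1},X_n];FX_n)
\]
induced by $F\circ\tau_{n-1}\rho$ on $\partial K_n\times B_n\subset\partial_n\mQ$.
\end{proposition}

\begin{proof}
Define $B_T$ as in the previous proof, but for the faces $T$ of $K_n$. Now all the maps $B_T\to B_n$ are equivalences, and again $\rho_!B_s\simeq\mM_s$. By Proposition~\ref{prop-pushouts}(a), the map $\partial_n\mM\to\mM_n$ is a pushout of $\partial K_n\times\rho_!B_n\to\rho_!B_n$. The displayed end is $\Map(\rho_!B_n,F^*\mN_n)$, so the claim follows from Proposition~\ref{prop-arity}(b).
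\end{proof}

On the facets of $K_n$ the map $\partial F_n$ is given by $F_p\circ_1F_q$ and by $F_p\circ_kF(m_q)$ for $k\ge2$, as for an $A_\infty$-module.

\begin{definition}\label{def-functor}
Let $\cc$ be a closed $\infty$-category and $\mN$ an $\infty$-multicategory with a unit. A \emph{closed functor} $\cc\to\mN$ consists of a functor $F$ to the underlying $\infty$-category of $\mN$ and of successive fillers $F_n$ of $\partial F_n$, $n\ge2$. We require that there exist $\eta:()\to F\one$ such that, for every $X$,
\begin{equation}\label{eq-CF}
F_2\circ(\eta,Fi_X)\simeq1_{FX}\simeq F_2\circ_2(Fj_X\circ\eta).
\end{equation}
For an $\infty$-category $\cj$, let $\mN^\cj$ be the $\infty$-multicategory of $\cj$-indexed diagrams in $\mN$ with the pointwise structure. The constant diagram on a unit is a unit of it. A \emph{closed natural transformation} is a closed functor to $\mN^{\Delta^1}$.
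\end{definition}

If $\mN$ is closed, all these data transpose into dinatural transformations between iterated internal Homs. Then $F_2$ becomes $\hat F:F[X,Y]\to[FX,FY]$, the homotopy $F_3$ fills the axiom CF3 of \cite{EK}, and \eqref{eq-CF} is CF2 and CF1. A closed natural transformation $F\to G$ consists of a natural transformation $t$ and, for $n\ge2$, a homotopy from $t\circ F_n$ to $G_n\circ(t,\dots,t)$ extending the one already defined on $\partial K_n$. For $n=2$ this homotopy fills the axiom CN2. By Remark~\ref{rem-normalize} below, \eqref{eq-CF} for $t$ amounts to the axiom CN1, which says $t_\one\circ\eta_F\simeq\eta_G$.

\section{Units}

The multicategories in this section are not assumed to be closed.

\begin{definition}
Let $\mM$ be positive. A morphism $\Theta\to Z$ is \emph{universal} if its substitution gives equivalences $\mM(\Gamma,Z,\Delta;V)\to\mM(\Gamma,\Theta,\Delta;V)$ for all $\Gamma,\Delta,V$. An object $I$ is a \emph{weak unit} if there are morphisms $l_X:I,X\to X$ and $r_X:X,I\to X$, for every $X$, such that:
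\begin{itemize}\setlength{\itemindent}{1em}
\item[U1.] $l_X$ and $r_X$ are universal;
\item[U2.] for nonempty $\Gamma$, the maps $f\mapsto l_Z\circ_2f$ and $f\mapsto r_Z\circ_1f$ are equivalences from $\mM(\Gamma;Z)$ to $\mM(I,\Gamma;Z)$ and $\mM(\Gamma,I;Z)$ respectively.
\end{itemize}
\end{definition}

Two universal morphisms with the same source differ by an equivalence of their targets. Applying this to the source $I,I'$ shows that any two weak units are equivalent.

If $\mM$ has a unit $u$, define $l_X$ and $r_X$ by
\begin{equation}\label{eq-lr}
l_X\circ_1u\simeq1_X\simeq r_X\circ_2u .
\end{equation}
By the two-out-of-three property they make $\one$ a weak unit of $\mM^+$. If $\mN$ also has a unit, call $F:\mM^+\to\mN^+$ \emph{unital} if there is $\eta:()\to F\one$ with $F(l_X)\circ_1\eta\simeq1_{FX}\simeq F(r_X)\circ_2\eta$ for every $X$.

\begin{remark}\label{rem-normalize}
It is enough that these two endomorphisms of $FX$ be equivalences. Write them as $\eta\cdot-$ and $-\cdot\eta$. The notation is unambiguous and associative up to homotopy, because the corresponding identities between $l$ and $r$ hold after substituting $u$. Choose $\eta'$ and $\eta''$ with $\eta\cdot\eta'\simeq\eta\simeq\eta''\cdot\eta$. Cancelling $\eta$ shows that $\eta'\cdot-$ and $-\cdot\eta''$ are identities, and then $\eta'\simeq\eta'\cdot\eta''\simeq\eta''$. The last step also shows that the $\eta$ in the definition is unique up to homotopy.
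\end{remark}

\begin{theorem}\label{thm-units}
\textup{(a)} The assignment $\mM\mapsto\mM^+$ is an equivalence from the space of $\infty$-multicategories that have a unit to the space of positive $\infty$-multicategories that have a weak unit.

\textup{(b)} If $\mM$ and $\mN$ have units, then $\Map(\mM,\mN)\to\Map(\mM^+,\mN^+)$ is an equivalence onto the components of the unital multifunctors.
\end{theorem}

Let $\cu$ be the $\infty$-category of $\infty$-multicategories that have a unit, and multifunctors that preserve units. Let $\cu^+$ be the $\infty$-category of positive ones that have a weak unit, and multifunctors that preserve weak units and those universal binary morphisms that have a weak unit as an input. We first show that $\cu\to\cu^+$ is an equivalence, which gives (a), and then deduce (b).

We use Lurie's theorem \cite[Theorem~5.4.3.8]{HA} in the following form. A \emph{quasi-unit} of a non-unital monoidal $\infty$-category is an object $I$ with $I\otimes-\simeq\Id\simeq-\otimes I$. Forgetting the unit is an equivalence from monoidal $\infty$-categories and strong monoidal functors to non-unital ones that have a quasi-unit and strong functors that preserve it.

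\subsection{Restoring the unit.}\label{ssec-restore}
Let $\mM\in\cu^+$, and let $\ce$ be its non-unital monoidal envelope. Its objects are the nonempty sequences, and its product is concatenation. A morphism $\Gamma\to(Z_1,\dots,Z_k)$ is a division of $\Gamma$ into nonempty consecutive blocks $\Gamma_1,\dots,\Gamma_k$ together with morphisms $\Gamma_a\to Z_a$. Let $W$ consist of the morphisms $(1_\Gamma,w,1_\Delta)$, where $w$ is a universal binary morphism with a weak unit as an input. This class is stable under concatenation with objects, so $\overline\mM=\ce[W^{-1}]$ is a non-unital monoidal $\infty$-category, functorially in $\mM$. The presheaf $\mM(-;Z)$ represented by $(Z)$ inverts $W$. Hence
\begin{equation}\label{eq-ff}
\overline\mM(\Gamma,Z)\simeq\mM(\Gamma;Z).
\end{equation}

We claim that a weak unit $I$ is a quasi-unit of $\overline\mM$. Let $T:\ce\to\ce$ be the functor $\Gamma\mapsto(I,\Gamma)$. The morphisms $T\Gamma\to\Delta$ in which $I$ is not alone in its block form a subfunctor of $\ce(T-,-)$ on $\ce^\op\times\ce$. For $\Gamma=(X,\Gamma')$, condition U1 says that this subfunctor is corepresented by $(l_X,1_{\Gamma'}):T\Gamma\to\Gamma$. By the Yoneda lemma we obtain a functor $T':\ce\to\ce$ with $T'\Gamma\simeq\Gamma$, and a natural transformation $T\to T'$ with components in $W$. On morphisms, $T'$ is identified with $f\mapsto l_Z\circ_2f$ on the first block and with the identity on the others. By U2 it is an equivalence.

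Next, $T'w$ is equivalent to $w$ as an arrow, for every $w\in W$. This is clear if the first component of $w$ is an identity. Otherwise that component is a universal morphism $w_0:X,Y\to Z$, and the first component $w_1$ of $T'w$ satisfies $w_1\circ_1l_X\simeq l_Z\circ_2w_0$. By the two-out-of-three property $w_1$ is universal, so it differs from $w_0$ by an automorphism of $Z$.

Thus $T'$ and its inverse both descend to $\overline\mM$, where $T'$ becomes equivalent to $T=I\otimes-$. So $I\otimes-$ is an equivalence. Since $I\otimes I\simeq I$, it is equivalent to its own square, and therefore to the identity. The same argument applies to $-\otimes I$, which proves the claim.

By Lurie's theorem $\overline\mM$ is a monoidal $\infty$-category with unit equivalent to $I$, functorially in $\mM$. Let $\mM^\natural$ be the full sub-multicategory of $\overline\mM$ on the objects of $\mM$. This defines a functor $\cu^+\to\cu$, and \eqref{eq-ff} gives a natural equivalence $\mM\simeq(\mM^\natural)^+$.

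\subsection{The other composite.}\label{ssec-other}
Let $\mM\in\cu$. Take its usual monoidal envelope, with empty sequences and blocks allowed, and invert the morphisms $(1_\Gamma,u,1_\Delta)$ with $u$ a unit. Call the resulting monoidal $\infty$-category $\widetilde\mM$. As in \eqref{eq-ff}, the multifunctor $\mM\to\widetilde\mM$ is fully faithful. By \eqref{eq-lr} the class $W$ becomes invertible in $\widetilde\mM$. So there is a natural non-unital monoidal functor $\overline{\mM^+}\to\widetilde\mM$, and it takes $\one$ to the unit. By Lurie's theorem it is monoidal, naturally in $\mM$.

It restricts to a natural morphism $(\mM^+)^\natural\to\mM$ in $\cu$, which is an equivalence in positive arities. Since it preserves units, it is also an equivalence in arity zero. Hence $\cu\to\cu^+$ is an equivalence.

\subsection{Arbitrary multifunctors.}\label{ssec-lax}
We encode a multifunctor by a span of unit-preserving ones. Let $F:\mM^+\to\mN^+$ be unital, and put $\mG(F)=(\mN^+)^{\Delta^1}\times_{\mN^+}\mM^+$. Its objects are the triples $(Y,X,a:Y\to FX)$, and its spaces of morphisms are the pullbacks
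\begin{equation}\label{eq-comma}
\mN(Y_1,\dots,Y_k;Y)\times_{\mN(Y_1,\dots,Y_k;FX)}\mM(X_1,\dots,X_k;X).
\end{equation}
Define $F^0:\one\to F\one$ by $F^0\circ u\simeq\eta$, and let $J=(\one,\one,F^0)$.

Unitality gives $F(l_X)\circ_1F^0\simeq l_{FX}$. Hence $F(l_X)\circ(F^0,a)\simeq a\circ l_Y$, as one sees by substituting $u$. A choice of such a homotopy lifts $(l_Y,l_X)$ to a morphism $l:J,(Y,X,a)\to(Y,X,a)$. The maps in U1 and U2 for $l$ are induced by maps of the three terms of \eqref{eq-comma}. These are the corresponding maps for the morphisms $l$ of $\mN$ and $\mM$, so they are equivalences. The same holds for $r$. Thus $J$ is a weak unit, and the projections of $\mG(F)$ to $\mM^+$ and $\mN^+$ lie in $\cu^+$.

For $F:\mM\to\mN$, the same construction with $k=0$ allowed gives a span in $\cu$. Indeed, by \eqref{eq-comma} the morphism $()\to J$ over $(u,u)$ is a unit.

Let $\Sigma$ be the space of spans $\mM\xleftarrow{p}\mG\xrightarrow{q}\mN$ in $\cu$ equipped with a class $O$ of objects of $\mG$, closed under equivalence, subject to two conditions. First, $p$ is essentially surjective on $O$. Second, $\mG(\Gamma;g)\to\mM(p\Gamma;pg)$ is an equivalence for $g\in O$ and nonempty $\Gamma$. The latter then holds for empty $\Gamma$ as well, because $p$ preserves units. So $p$ restricts to an equivalence on the full sub-multicategory spanned by $O$. Composing its inverse with $q$ defines $\beta:\Sigma\to\Map(\mM,\mN)$. This map has a section $\alpha$, which takes $F$ to $\mG(F)$ with $O$ the class of triples whose $a$ is invertible.

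Define $\Sigma^+$, $\beta^+$ and $\alpha^+$ in the same way using $\cu^+$, with $\alpha^+$ defined on unital multifunctors. All these maps commute with restriction to positive arities. The restriction $\Sigma\to\Sigma^+$ is an equivalence by \ref{ssec-other}. Hence $\alpha^+$, followed by the inverse of this equivalence and by $\beta$, is inverse to the map in (b). This completes the proof of Theorem~\ref{thm-units}.\qed

\section{The equivalence}

We can now state and prove the main result.

\begin{theorem}\label{thm-main}
\textup{(a)} For every $\infty$-category $\cc$, the space of closed structures on $\cc$ is equivalent to the space of closed $\infty$-multicategories with a unit and with underlying $\infty$-category $\cc$.

\textup{(b)} Let the closed $\infty$-category $\cc$ correspond to $\mM$, and let $\mN$ be any $\infty$-multicategory with a unit. The space of closed functors $\cc\to\mN$ is equivalent to $\Map(\mM,\mN)$.

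\textup{(c)} More generally, closed functors $\cc\to\mN^\cj$ are equivalent to $\cj$-indexed diagrams in the $\infty$-category of multifunctors $\mM\to\mN$. In particular, closed natural transformations are equivalent to multinatural transformations.
\end{theorem}

We first compare the structures without units, and then match the unit conditions.

\subsection{Semi-closed structures.}\label{ssec-semi}
By Proposition~\ref{prop-arity} and the Yoneda lemma, closed objects of $\Mult_2$ over $\cc$ are the same as functors $[-,-]$, and each has a contractible space of self-enrichments. By induction using Proposition~\ref{prop-step}, every closed object of $\Mult_n$ has a contractible space of self-enrichments, and the space of such objects over $\cc$ is the space of tuples $([-,-],m_2,\dots,m_{n-1})$. In the limit, semi-closed structures on $\cc$ are equivalent to closed positive $\infty$-multicategories over $\cc$. Likewise, by Proposition~\ref{prop-functor-step}, multifunctors out of such a multicategory are equivalent to sequences $(F,F_2,F_3,\dots)$.

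\begin{lemma}\label{lem-weak-unit}
Let a closed structure on $\cc$ correspond to $\mM\in\Mult^+$. Then the morphisms $l_X=\ev\circ_2i_X$ and $r_X=\ev\circ_2j_X$ make $\one$ a weak unit of $\mM$.
\end{lemma}

\begin{proof}
\textbf{U2.} The map $f\mapsto l_Z\circ_2f$ transposes to composition with the equivalence $i_Z$. For $f\mapsto r_Z\circ_1f$ we use induction on the length of $\Gamma$. For length one the map transposes to $f\mapsto[f,1]\circ j_Z$, which is homotopic to $\gamma$ by the dinaturality of $j$. By \eqref{eq-subst} and CC1 we have $r_Z\circ_1\ev\simeq\ev\circ_2r_{[X,Z]}$. So transposition identifies the map for $(X,\Gamma;Z)$ with the map for $(\Gamma;[X,Z])$, which gives the induction step.

\textbf{U1.} By transposing the objects of $\Gamma$ we may assume that $\Gamma$ is empty. Suppose that $\Delta$ is nonempty. By \eqref{eq-subst}, substitution of $l_X$ and of $r_X$ is composition with $[i_X,1]\circ L^\one_{XV}$ and with $[j_X,1]\circ L^X_{XV}$ respectively. These are equivalences by CC4 and CC2. Suppose that $\Delta$ is empty. Substitution of $r_X$ is then $\gamma$. Substitution of $l_X$ commutes with the equivalences $f\mapsto r_V\circ_1f$, which reduces it to the case $\Delta=(\one)$.
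\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}.}
Let $\mM$ be closed with a unit $u$. Take for $i$ the inverse of $\ev\circ_1u$. Take for $j$ the dinatural transformation corresponding to the natural equivalence $\cc(X,Y)\simeq\mM(X,\one;Y)\simeq\cc(\one,[X,Y])$, whose components are then the maps $\gamma$. The axioms CC1, CC2 and CC4 follow from \cite[Proposition~4.3]{Ma}, applied to the homotopy multicategory of $\mM$. So the semi-closed structure of $\mM^+$ is closed.

Conversely, start with a closed structure. By Lemma~\ref{lem-weak-unit} and Theorem~\ref{thm-units}(a), its positive multicategory has a contractible space of extensions $\mM$ with a unit. Substituting $u$ identifies the map \eqref{eq-closed} for $\Gamma=(\one)$ with that for empty $\Gamma$, so $\mM$ is closed. Together with \ref{ssec-semi} this proves (a).

For (b), we check that $u$ can be chosen so that the morphisms of Lemma~\ref{lem-weak-unit} satisfy \eqref{eq-lr}. In the homotopy category of $\cc$ we have $i_\one=j_\one$ by \cite[Proposition~2.5]{Ma}. Since $i$ is natural, we can change $u$ by an automorphism of $\one$ so that $r_\one\circ_2u\simeq1$. By \eqref{eq-subst} and CC2, $g\circ_1r_X\simeq g\circ_2l_Y$ for every $g:X,Y\to V$. Substitute $u$ into the middle input, first for $g=l_Y$ and then for $g=r_X$, and cancel $g$ using U2. This gives \eqref{eq-lr}.

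Condition \eqref{eq-CF} now says precisely that the multifunctor $\mM^+\to\mN^+$ of \ref{ssec-semi} is unital. So (b) follows from Theorem~\ref{thm-units}(b). Part (c) is (b) with target $\mN^\cj$.\qed

\begin{corollary}\label{cor-finite}
Suppose that the mapping spaces of $\cc$ are $(d-1)$-truncated, $d\ge1$. A closed $\infty$-multicategory with a unit over $\cc$ is the same as a functor $[-,-]$ with cells $m_2,\dots,m_{d+1}$, such that $\partial m_{d+2}$ is null-homotopic and the unit axioms can be satisfied. A multifunctor between two such is the same as $(F,F_2,\dots,F_{d+1})$, such that $\partial F_{d+2}$ is null-homotopic and \eqref{eq-CF} can be satisfied.
\end{corollary}

\begin{proof}
The space $D_n$ is $(d-1)$-truncated and $\partial K_n$ is a sphere of dimension $n-3$. So the space of fillers is empty or contractible for $n=d+2$, and contractible for larger $n$. The same applies to $F_n$.
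\end{proof}

For $d=1$ this is \cite[Theorem~5.1]{Ma}. For $d=2$ it says that a closed $(2,1)$-category needs, beyond $L$, one invertible 2-cell filling CC3 and one equation.

\begin{example}\label{ex-sphere}
Without truncation the sequence of cells cannot be cut off. Let $p\equiv2\pmod3$ be an odd prime, and let $\cc$ be the $p$-local sphere $S^5_{(p)}$, viewed as an $\infty$-groupoid. It is classical that $\cc$ is an $A_{p-1}$-space; see \cite{Ad,Sta}. By Proposition~\ref{prop-arity}(b) this gives a multifunctor from the terminal object of $\Mult_{p-1}$ to the truncated cartesian multicategory of spaces.

Pull back the cartesian multicategory of pointed spaces along it. The result is an object of $\Mult_{p-1}$ over $\cc$ whose morphisms $x_1,\dots,x_k\to z$ are the paths from $x_1\cdots x_k$ to $z$. It is closed because left translations are equivalences, so we obtain $[-,-],m_2,\dots,m_{p-2}$. The unit homotopies supply $i$ and $j$ with $\gamma$ invertible. The other unit axioms hold because $\cc$ is simply connected.

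Yet $\cc$ has no closed structure at all. Otherwise, by \ref{ssec-restore}, it would be the full subcategory of a monoidal $\infty$-category on the unit, and hence a loop space $\Omega Y$. Then $H^*(Y;\mathbb F_p)=\mathbb F_p[x]$ with $x$ of degree $6$. We have $P^3x=x^p\ne0$, and $P^3$ is a multiple of $(P^1)^3$. So $P^1x\ne0$, which forces $3\mid p-1$.
\end{example}

\begin{corollary}\label{cor-monoidal}
Monoidal structures on $\cc$ in which every $X\otimes-$ has a right adjoint are equivalent to closed structures in which every $[X,-]$ has a left adjoint $X\otimes-$ and the composites
\[
[X\otimes Y,Z]\xrightarrow{L}[[X,X\otimes Y],[X,Z]]\longrightarrow[Y,[X,Z]],
\]
formed with the unit of the adjunction, are equivalences.
\end{corollary}

\begin{proof}
A monoidal $\infty$-category is an $\infty$-multicategory with a unit in which every pair $X,Y$ is the source of a universal morphism. In a closed one it suffices to test universality for empty $\Gamma$. For empty $\Delta$ the condition is the adjunction. For nonempty $\Delta$ it is the displayed condition, by \eqref{eq-subst}.
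\end{proof}

An ordinary category with a transformation $L$ satisfying CC3 is semi-closed, since its spaces $D_n$ are discrete. The next result turns such categories into higher examples, with no tensor product to derive.

\begin{corollary}\label{cor-loc}
Let $\cc$ be semi-closed, and let $\lambda:\cc\to\cd$ be the localization at a class of morphisms. Suppose that $\lambda[-,-]$ factors through $\cd^\op\times\cd$. Then the induced functor belongs to a semi-closed structure on $\cd$, and $\lambda$ extends to a multifunctor that preserves evaluations. If the unit axioms can be satisfied in $\cd$, then $\cd$ underlies a closed $\infty$-multicategory with a unit.
\end{corollary}

\begin{proof}
Let $\mM\in\Mult^+$ correspond to $\cc$, and put $\mN(X,Y;Z)=\cd(Y,[X,Z])$. We claim that for a binary tree $T$, the left Kan extension of $\mM_T$ along $\lambda$ in the input variables is $\mN_T(-;\lambda-)$. This is clear for the tree without vertices, for which $\mM_T=\cc(-,-)$. If $T$ has branches $T_1$ and $T_2$, then
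\[
\mM_T(\Gamma_1,\Gamma_2;Z)\simeq\int^{X\in\cc}\mM_{T_1}(\Gamma_1;X)\times\mM_{T_2}(\Gamma_2;[X,Z]).
\]
By induction its Kan extension is $\int^{X\in\cc}\mN_{T_1}(-;\lambda X)\times\mN_{T_2}(-;[\lambda X,\lambda Z])$. Since $\lambda_!\lambda^*\simeq\Id$, this coend may be taken over $\cd$, which proves the claim. Extending in the output variable as well gives $\lambda_!\mM_T\simeq\mN_T$.

Suppose that a closed $\mN\in\Mult_n$ and a multifunctor $\tau_n\mM\to\mN$ have been constructed. By Example~\ref{ex-directed} and the binary case, $\lambda_!\mM_T\simeq\mN_T$ for all $T\subset\partial K_{n+1}$. Extend $\mN$ by the map $\partial_{n+1}\mN\simeq\lambda_!\partial_{n+1}\mM\to\lambda_!\mM_{n+1}$. It is an equivalence on $\mN_\Phi$, so the extension is closed, and the multifunctor extends by Proposition~\ref{prop-arity}(b). The last assertion follows from Theorem~\ref{thm-main}.
\end{proof}

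\section{Symmetries}

Closedness, units and weak units are defined for symmetric $\infty$-operads by the same conditions as before. Planar trees are replaced by rooted trees with leaves labelled $1,\dots,n$. Let $\Theta_n$ be the poset of those with at least two vertices, each having at least two inputs, ordered by contraction. The symmetric group $\Sigma_n$ acts on $\Theta_n$ and on $\cp_n(\cc)$, and the diagram $T\mapsto\mM_T$ is equivariant.

Proposition~\ref{prop-arity} holds with $\cp_n(\cc)^{h\Sigma_n}$ in place of $\cp_n(\cc)$ and with $\partial_n\mM=\colim_{\Theta_n}\mM_T$. In its proof the simplices are now attached in free orbits. A simplex of $\mS_n$ is then a leaf-labelled tree of generators, its shape lies in $\Theta_n$, and the rest is unchanged.

If $\mM$ is closed, contraction of any edge induces an equivalence $\mM_T\to\mM_{T'}$. Indeed, by symmetry the edge may be taken to enter the last input of a vertex, and then \eqref{eq-Phi} applies after transposing the other inputs. So a closed operad truncated at arity $n-1$ defines an equivariant map from the classifying space $|\Theta_n|$ to the maximal subgroupoid of $\cp_n(\cc)$. For $n\ge3$, its closed extensions are the equivariant cocones consisting of equivalences, that is, the equivariant extensions of this map to the cone on $|\Theta_n|$.

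\begin{definition}
A \emph{symmetric closed structure} on $\cc$ consists of:
\begin{itemize}
\item a functor $[-,-]$ such that $[\one,-]\simeq\Id$ for some object $\one$;
\item a homotopy $\Sigma_2$-fixed point structure $s_2$ on $\cc(Y,[X,Z])\in\cp_2(\cc)$;
\item for $n\ge3$, an equivariant extension $s_n$ to the cone on $|\Theta_n|$ of the map determined by $s_2,\dots,s_{n-1}$.
\end{itemize}
\end{definition}

Neither the object $\one$ nor the equivalence is part of the data, and no axiom relates them to the $s_n$.

\begin{theorem}
Symmetric closed structures on $\cc$ are equivalent to closed $\infty$-operads with a unit and with underlying $\infty$-category $\cc$. Those in which every $[X,-]$ has a left adjoint correspond to the closed symmetric monoidal structures on $\cc$.
\end{theorem}

\begin{proof}
By the preceding discussion, sequences $([-,-],s_2,s_3,\dots)$ with no condition on $\one$ are equivalent to closed positive $\infty$-operads $\mM$. In such an operad, symmetry and transposition reduce universality to the case of empty $\Gamma$ and $\Delta$. This shows that the second assertion follows from the first.

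If a closed operad has a unit, then $[\one,-]\simeq\Id$. Conversely, given $i:\Id\simeq[\one,-]$, put $l_X=\ev\circ_2i_X$, and obtain $r_X$ by exchanging the inputs. The maps in U2, and those in U1 for empty $\Gamma$ and $\Delta$, transpose to composition with $i$. So $I=\one$ is a weak unit. It remains to prove the symmetric form of Theorem~\ref{thm-units}(a), since closedness in arity zero then follows as before.

Only the construction of $T'$ in \ref{ssec-restore} used the order of the inputs, and we replace it as follows. Form $\overline\mM$ from the non-unital symmetric envelope; \eqref{eq-ff} still holds. Adjoin a unit object freely, and then invert $I$ under the tensor product. Call the resulting symmetric monoidal $\infty$-category $\widehat\mM$. It is functorial in $\mM$. In it $I$ is invertible and $I\otimes I\simeq I$, so $I$ is equivalent to the unit.

By U2 and the Eckmann--Hilton argument, the group of homotopy classes of automorphisms of $I^{\otimes3}\simeq I$ in $\overline\mM$ is abelian. Hence the cyclic permutation, being a commutator in $\Sigma_3$, acts trivially. Under this condition the inversion of $I$ is computed by the sequential colimit along $I\otimes-$ \cite[Section~2.2]{Ro}. Therefore
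\[
\widehat\mM(\Gamma,Z)\simeq\colim_k\overline\mM(I^{\otimes k}\otimes\Gamma,I^{\otimes k}\otimes Z)\simeq\mM(\Gamma;Z),
\]
because all the transition maps are equivalences by \eqref{eq-ff} and U2. Let $\mM^\natural$ be the full suboperad of $\widehat\mM$ on the objects of $\mM$. Then $(\mM^\natural)^+\simeq\mM$.

If instead $\mM$ has a unit, the universal properties give a natural symmetric monoidal functor $\widehat{\mM^+}\to\widetilde\mM$. As in \ref{ssec-other}, it restricts to an equivalence $(\mM^+)^\natural\simeq\mM$.
\end{proof}

\end{document}
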